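\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}
\title[A short proof of Lochs-type theorems]{A short proof of the Lochs-type theorems for log-balanced sequences of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berth\'e, Cesaratto, Rotondo and Safe extended Lochs' conversion theorem to log-balanced sequences of interval partitions, whose entropy may be zero or infinite. Their result has two versions, almost everywhere and in measure. We prove both by one short, self-contained argument. Its only probabilistic estimate says that a point is seldom close to an end of its interval, and it involves the target sequence of partitions alone. As a result, the growth assumption on the source sequence in the almost everywhere version turns out to be superfluous. The theorem thus applies to sources of logarithmic weight, such as the Farey sequence of partitions.
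\end{abstract}

\maketitle

\section{Introduction}

Lochs' theorem \cite{Lochs} gives the rate of exchange between two expansions of a real number: for almost every $x$, the first $n$ decimal digits of $x$ determine about $(6\log 2\log 10/\pi^2)\,n$ of its partial quotients. The constant is the ratio of the entropies of the two underlying maps.

This result has been developed in several directions; see \cite{Faivre} for a central limit theorem, \cite{LiWu} for beta-expansions, \cite{BDK} for number-theoretic fibred maps, and \cite{KVZ} for random systems. Dajani and Fieldsteel \cite{DF} removed the dynamics from the statement, and proved it for any two sequences of interval partitions of positive entropy.

We work in the still more general setting of Berth\'e, Cesaratto, Rotondo and Safe \cite{BCRS}. One is given two sequences of partitions, a source $\mathcal P^1$ and a target $\mathcal P^2$, whose typical intervals at depth $n$ have measures roughly $e^{-f_1(n)}$ and $e^{-f_2(n)}$. The Lochs index $L_n(x)$ is the largest depth at which an interval of the target contains the depth $n$ interval of the source around $x$. The main theorems of \cite{BCRS} assert that, under suitable assumptions,
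\begin{equation}\label{eq:main}
  \lim_{n\to\infty}\frac{f_2(L_n(x))}{f_1(n)}=1
\end{equation}
almost everywhere (a.e.) or in measure.

The only earlier proof for general weights that we know of is the original one, which follows the scheme of \cite{DF}. It consists of four propositions, one for each one-sided bound and each mode of convergence. For the lower bounds, it selects the intervals of both sequences whose measures are nearly typical, counts the pairs of such intervals that overlap without the required inclusion, and balances two error parameters. In the a.e.\ case, the resulting estimates are summed over all the depths of the source. This is why $\sum_n e^{-\delta f_1(n)}$ is assumed to converge for every $\delta>0$.

Our proof needs no selection of intervals and no counting of pairs. We show that, in the target, the distance from $x$ to the ends of its interval has the same logarithmic size as the interval itself. It is enough to know this at one depth for each integer level of $f_2$, and then the Borel--Cantelli Lemma applies with the series $\sum 2/k^2$, whatever the weights are. The source enters only at the end, through the number $\lambda(I_n^1(x))$, the measure of its interval around $x$. A single substitution then gives both bounds in both modes of convergence, with no assumption on the growth of $f_1$.

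As an example, take the Farey sequence of partitions $\mathcal F$ as the source and the binary one $\mathcal B$ as the target. We obtain
\[ \lim_{n\to\infty}\frac{L_n(x,\mathcal F,\mathcal B)}{\log n}=\frac 2{\log 2}\quad\text{a.e.}, \]
whereas the general theorems of \cite{BCRS} give this limit only in measure.

The ingredients have precedents. Trimming a summable proportion from both ends of each interval is a device used by Kalle, Verbitskiy and Zeegers \cite[Lemma 3.2]{KVZ} on the way to a central limit theorem in positive entropy; they refer there to a lemma of Herczegh \cite{Herczegh}. Bounding $L_n$ from above by comparing measures is done as in \cite{DF,BCRS}, and the inversion of $f_2$ also occurs in \cite{BCRS}. Passing to a sparse sequence of indices before applying the Borel--Cantelli Lemma is classical. Our contribution is to observe that trimming along the integer levels of $f_2$ replaces the whole joint analysis of the two sequences.

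\bigskip
\paragraph*{\bf Plan of the article}
Section~\ref{sec:statements} contains the definitions, the statement of the theorem and some applications. The proof occupies Section~\ref{sec:proof}. In Section~\ref{sec:final} we discuss the remaining assumptions and a question from \cite{BCRS}.

\section{Log-balancedness and conversion theorems}\label{sec:statements}

We recall the setting of \cite{BCRS} in Section~\ref{subsec:defs}. In Section~\ref{subsec:results}, we state the known results and then the version proved here.

\subsection{Sequences of partitions and weight functions}\label{subsec:defs}
Throughout, $\mathbb N=\{0,1,2,\ldots\}$ and $\lambda$ is a Borel probability measure on $[0,1]$. A \emph{partition} is a family of disjoint nonempty open subintervals of $[0,1]$ whose closures cover $[0,1]$; it is finite or countable. Given a sequence of partitions $\mathcal P=\{P_n\}_{n\in\mathbb N}$, let $E$ be the set of all the endpoints of its intervals. A point $x\in[0,1]\setminus E$ lies in exactly one interval of $P_n$, written $I_n(x)$. The sequence is \emph{self-refining} if, for all $n$, every interval of $P_{n+1}$ lies in an interval of $P_n$.

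\begin{definition}[\cite{BCRS}]
Let $f\colon\mathbb N\to\mathbb R$ tend to $+\infty$. The sequence $\mathcal P$ is \emph{log-balanced a.e.}\ (resp.\ \emph{in measure}) with \emph{weight function} $f$ if $\lambda(E)=0$ and
\[ \lim_{n\to\infty}\frac{-\log\lambda(I_n(x))}{f(n)}=1\quad\text{a.e.\ (resp.\ in measure) }(\lambda). \]
\end{definition}

Having entropy $h>0$ means having the weight function $f(n)=hn$. When two sequences $\mathcal P^1$ and $\mathcal P^2$ are involved, we write $P^i_n$, $E^i$ and $I^i_n(x)$ for the objects attached to $\mathcal P^i$.

\begin{definition}
For $x\in[0,1]\setminus(E^1\cup E^2)$, the \emph{Lochs index} is
\[ L_n(x)=L_n(x,\mathcal P^1,\mathcal P^2):=\sup\{\ell\in\mathbb N:\,I^1_n(x)\subseteq I^2_\ell(x)\}. \]
\end{definition}

We agree that $\sup\emptyset=0$, $f(\infty)=+\infty$ and $-\log 0=+\infty$, so that every expression below is defined.

\subsection{Conversion theorems}\label{subsec:results}

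\subsubsection{General sequences of partitions}
The two main theorems of \cite{BCRS} read as follows. For linear weights they are due to Dajani and Fieldsteel \cite[Theorems 4 and 6]{DF}.

\begin{theorem}[{\cite[Section 2.2.1]{BCRS}}]\label{thm:BCRS}
Let $\mathcal P^1$ and $\mathcal P^2$ be log-balanced a.e.\ (resp.\ in measure) with weight functions $f_1$ and $f_2$, where $f_2$ is nondecreasing and $f_2(n+1)-f_2(n)=o(f_2(n))$. In the a.e.\ case, suppose that $\sum_n e^{-\delta f_1(n)}<\infty$ for every $\delta>0$. In the case in measure, suppose that $\mathcal P^2$ is self-refining. Then \eqref{eq:main} holds a.e.\ (resp.\ in measure).
\end{theorem}

We prove the same statement with the summability assumption deleted.

\begin{theorem}\label{thm:main}
Let $\mathcal P^1$ and $\mathcal P^2$ be log-balanced a.e.\ (resp.\ in measure) with respect to $\lambda$, with weight functions $f_1$ and $f_2$. Suppose that:
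\begin{enumerate}[(i)]
\item\label{it:mono} $f_2$ is nondecreasing;
\item\label{it:reg} $f_2(n+1)/f_2(n)\to1$ as $n\to\infty$;
\item\label{it:ref} in the case in measure only, $\mathcal P^2$ is self-refining.
\end{enumerate}
Then,
\[ \lim_{n\to\infty}\frac{f_2(L_n(x,\mathcal P^1,\mathcal P^2))}{f_1(n)}=1\quad\text{a.e.\ (resp.\ in measure) }(\lambda). \]
\end{theorem}

\subsubsection{Sources of logarithmic weight}
Let $\lambda$ be the Lebesgue measure. At depth $n$, the Farey sequence of partitions $\mathcal F$ cuts $[0,1]$ at the fractions of denominator at most $n+1$, and the three-distance sequence $3\mathcal D(\alpha)$ cuts it at $\alpha,2\alpha,\ldots,n\alpha$ modulo~$1$. By \cite[Theorem 2.4]{BCRS}, the former has the a.e.\ weight function $2\log n$ and, for almost every $\alpha$, the latter has the a.e.\ weight function $\log n$. Neither weight satisfies the summability assumption. For such an $\alpha$, and for any $\mathcal H$ of a.e.\ entropy $h>0$, Theorem~\ref{thm:main} gives
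\[ \lim_{n\to\infty}\frac{L_n(x,\mathcal F,\mathcal H)}{\log n}=\frac2h
\quad\text{and}\quad
\lim_{n\to\infty}\frac{\log L_n(x,3\mathcal D(\alpha),\mathcal F)}{\log n}=\frac12\quad\text{a.e.} \]
When $\mathcal H$ is the continued fraction sequence of partitions, the first limit was obtained in \cite[Section 5.2]{BCRS} from an explicit formula for the Lochs index.

\section{Proof of the Lochs-type theorem}\label{sec:proof}

This section contains the whole proof of Theorem~\ref{thm:main}. It relies only on elementary measure theory. The point $x$ is taken outside the null set $E^1\cup E^2$.

\subsection{Preliminaries}
We attach two quantities to the target. If $I^2_m(x)=(a,b)$, let
\[ d_m(x):=\min\bigl\{\lambda((a,x]),\,\lambda([x,b))\bigr\}
\quad\text{and}\quad
D_m(x):=\sup_{\ell\geq m}\lambda(I^2_\ell(x)). \]
Thus $d_m(x)$ is the distance, measured with $\lambda$, from $x$ to the nearer end of its interval. For $m\geq1$,
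\begin{equation}\label{eq:chain}
\lambda(I^1_n(x))<d_m(x)\ \Longrightarrow\ L_n(x)\geq m\ \Longrightarrow\ \lambda(I^1_n(x))\leq D_m(x).
\end{equation}
The first implication holds because an interval that contains $x$ and is not contained in $(a,b)$ must contain $(a,x]$ or $[x,b)$. The second holds because $L_n(x)\geq m$ means that $I^1_n(x)\subseteq I^2_\ell(x)$ for some $\ell\geq m$.

\begin{lemma}\label{lem:ends}
For each $m\in\mathbb N$ and each $t>0$,
\[ \lambda\bigl(\{x:\,d_m(x)\leq t\,\lambda(I^2_m(x))\}\bigr)\leq 2t. \]
\end{lemma}
\begin{proof}
Let $I=(a,b)\in P^2_m$ and $A=\{y\in I:\,\lambda((a,y])\leq t\lambda(I)\}$. If $A$ is not empty, it is the union of a nondecreasing sequence of intervals $(a,y]$ with $y\in A$. Hence $\lambda(A)\leq t\lambda(I)$. The same bound holds at the right end of $I$, and it remains to sum over $I$.
\end{proof}

\subsection{Convergence a.e.\ and in measure}
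We treat the two cases together. We write $Y_n(x)\sim y_n$ if $Y_n(x)/y_n\to1$ a.e.\ (resp.\ in measure). Such a relation remains true along any sequence of indices that tends to infinity and does not depend on $x$. A property holds \emph{eventually} if, for a.e.\ $x$, it holds for all large $n$ (resp.\ if it holds outside a set whose measure tends to $0$ as $n\to\infty$).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each integer $k\geq1$, let $m_k$ be the least $m$ with $f_2(m)\geq k$. Then $m_k\to\infty$ and $f_2(m_k-1)<k\leq f_2(m_k)$ for large $k$. By~(\ref{it:reg}), $f_2(m_k)/k\to1$, and so $-\log\lambda(I^2_{m_k}(x))\sim k$. We claim that also
\begin{equation}\label{eq:sizes}
-\log d_{m_k}(x)\sim k\quad\text{and}\quad-\log D_{m_k}(x)\sim k.
\end{equation}
By Lemma~\ref{lem:ends} with $t=k^{-2}$ and the Borel--Cantelli Lemma, for a.e.\ $x$ and all large $k$,
\[ k^{-2}\lambda(I^2_{m_k}(x))<d_{m_k}(x)\leq\lambda(I^2_{m_k}(x)). \]
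Thus $k^{-1}\log\bigl(\lambda(I^2_{m_k}(x))/d_{m_k}(x)\bigr)\to0$ a.e., hence also in measure, which gives the first relation. The second is immediate in the case in measure, where $D_m(x)=\lambda(I^2_m(x))$ by~(\ref{it:ref}). In the a.e.\ case it follows from~(\ref{it:mono}), since for a.e.\ $x$, as $m\to\infty$,
\[ -\log D_m(x)=\inf_{\ell\geq m}\,(1+o(1))f_2(\ell)=(1+o(1))f_2(m). \]

Now fix $c>0$ and substitute $k=\lceil cf_1(n)\rceil$. Both quantities in~\eqref{eq:sizes} are then $\sim cf_1(n)$, whereas $-\log\lambda(I^1_n(x))\sim f_1(n)$. We apply~\eqref{eq:chain}.
\begin{itemize}
\item If $c<1$, then eventually $\lambda(I^1_n(x))<d_{m_k}(x)$. Hence $L_n(x)\geq m_k$, and $f_2(L_n(x))\geq k\geq cf_1(n)$.
\item If $c>1$, then eventually $\lambda(I^1_n(x))>D_{m_k}(x)$. Hence $L_n(x)<m_k$, and $f_2(L_n(x))<k<cf_1(n)+1$.
\end{itemize}
Taking $c=1\pm1/j$ for $j=2,3,\ldots$ proves the theorem.
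\end{proof}

\section{Final remarks}\label{sec:final}

We end by examining the three assumptions of Theorem~\ref{thm:main}. The first is only a convenience, while neither of the other two can be deleted. In the examples, $\lambda$ is the Lebesgue measure and $B_n$ is the partition into $2^n$ intervals of equal length.

\begin{rmk}\label{rmk:mono}
The theorem remains true without~(\ref{it:mono}). Let $m'_k$ be the least $m$ such that $f_2(\ell)\geq k$ for all $\ell\geq m$, and let $D'_k(x)$ be the supremum of $\lambda(I^2_\ell(x))$ over the indices $\ell$ with $f_2(\ell)\geq k$. As in~\eqref{eq:chain}, for large $k$,
\[ \lambda(I^1_n(x))<d_{m'_k}(x)\ \Longrightarrow\ f_2(L_n(x))\geq k\ \Longrightarrow\ \lambda(I^1_n(x))\leq D'_k(x). \]
Since $f_2(m'_k-1)<k\leq f_2(m'_k)$, we obtain $-\log d_{m'_k}(x)\sim k$ as before. We also have $-\log D'_k(x)\sim k$. Indeed, in the case in measure, $D'_k(x)=\lambda(I^2_{m_k}(x))$. In the a.e.\ case, $-\log D'_k(x)\sim\inf\{f_2(\ell):\,f_2(\ell)\geq k\}$, and this infimum lies between $k$ and $f_2(m_k)$. The substitution $k=\lceil cf_1(n)\rceil$ concludes as above.
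\end{rmk}

\begin{rmk}
The remark that closes \cite[Section 6.2]{BCRS} asks whether the a.e.\ limit \eqref{eq:main} can fail when $\mathcal P^2$ is a perturbation of $\mathcal P^1$ with the same weight function. By Theorem~\ref{thm:main} and Remark~\ref{rmk:mono}, it cannot fail under~(\ref{it:reg}), however slowly the weight grows.

Without~(\ref{it:reg}), it can. Let $P^1_n=B_{2^n}$, and let $P^2_n$ cut $[0,1]$ at the midpoints of the intervals of $P^1_n$. Both sequences have the a.e.\ weight function $f(n)=2^n\log2$. For $n\geq1$, the partition $P^1_n$ refines $P^2_{n-1}$. On the other hand, each of its intervals contains an endpoint of $P^2_n$ and is longer than every interval of $P^2_m$ with $m>n$. Hence $L_n(x)=n-1$ and $f(L_n(x))/f(n)=1/2$.
\end{rmk}

\begin{rmk}
The usual sliding interval construction shows that (\ref{it:ref}) is needed. Let $P^1_n=B_n$ and $P^2_0=B_0$. For $m=2^j+i$ with $0\leq i<2^j$, let $P^2_m$ be obtained from $B_m$ by merging into one all the intervals contained in $T_m=(i2^{-j},(i+1)2^{-j})$. As $\lambda(T_m)\to0$, both sequences have the weight function $n\log 2$ in measure. However, every interval of $B_n$ equals $T_m$ for some $m\geq2^n$, so that $L_n(x)\geq2^n$.
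\end{rmk}

\begin{thebibliography}{BCRS23}

\bibitem[BCRS23]{BCRS}
V.~Berth\'e, E.~Cesaratto, P.~Rotondo, and M.~D. Safe, \emph{Lochs-type theorems beyond positive entropy}, Monatsh. Math. \textbf{200} (2023). Numbering refers to arXiv:2202.04008.

\bibitem[BDK06]{BDK}
W.~Bosma, K.~Dajani, and C.~Kraaikamp, \emph{Entropy quotients and correct digits in number-theoretic expansions}, Dynamics \& Stochastics, IMS Lecture Notes Monogr. Ser., vol.~48, 2006, pp.~176--188; arXiv:math/0608243.

\bibitem[DF01]{DF}
K.~Dajani and A.~Fieldsteel, \emph{Equipartition of interval partitions and an application to number theory}, Proc. Amer. Math. Soc. \textbf{129} (2001), no.~12, 3453--3460.

\bibitem[Fai98]{Faivre}
C.~Faivre, \emph{A central limit theorem related to decimal and continued fraction expansion}, Arch. Math. (Basel) \textbf{70} (1998), 455--463.

\bibitem[Her09]{Herczegh}
A.~Herczegh, \emph{Central limit theorems in ergodic theory}, Master's thesis, 2009. Cited after \cite{KVZ}.

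\bibitem[KVZ22]{KVZ}
C.~Kalle, E.~Verbitskiy, and B.~Zeegers, \emph{Random Lochs' theorem}, Studia Math. \textbf{267} (2022). Numbering refers to arXiv:2110.14466.

\bibitem[LW08]{LiWu}
B.~Li and J.~Wu, \emph{Beta-expansion and continued fraction expansion}, J. Math. Anal. Appl. \textbf{339} (2008), 1322--1331.

\bibitem[Loc64]{Lochs}
G.~Lochs, \emph{Vergleich der Genauigkeit von Dezimalbruch und Kettenbruch}, Abh. Math. Sem. Univ. Hamburg \textbf{27} (1964), 142--144.

\end{thebibliography}

\end{document}
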